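\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf x}
\newcommand{\n}{\mathbf n}
\newcommand{\cc}{\mathbf c}
\newcommand{\ee}{\mathbf e}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\title[All zeros of planar Ising models]{All zeros of planar Ising models\\ via null quadrangulations in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A formula of Livine and Bonzom, proved by Lis, turns a triangulated sphere in $\R^3$ into a complex zero of the Ising partition function of the dual graph. It reaches only half of the dimension of the zero set. We describe all zeros, for every planar graph. They are precisely the weights carried by quadrangulations drawn in $\C^3$ with null edges, a complex version of Chelkak's s-embeddings. A generic zero determines its quadrangulation up to similarity, and the resulting lengths are the partition functions with one edge deleted.

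For trivalent graphs this settles the complexification conjecture of Livine and Bonzom: the complexified formula gives a dense set of zeros, but in general not every zero. We also characterise the zeros that come from real polyhedra, and give an analogue for the dimer model.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Lee--Yang theorem~\cite{LeeYang} locates the zeros of the ferromagnetic Ising partition function in the external field. Much less is known about its zeros in the coupling constants, the \emph{Fisher zeros}. Livine and Bonzom~\cite{BonLiv} discovered that for planar graphs some of them have a geometric origin. Place a triangulation of the sphere in $\R^3$, and give each edge $e$ of the dual graph the weight
\begin{equation}\label{eq:LB}
y_e=e^{i\vartheta_e/2}\sqrt{\tan(\varphi/2)\tan(\varphi'/2)},
\end{equation}
where $\vartheta_e$ is the signed angle between the normals of the two triangles at $e$, and $\varphi,\varphi'$ are their angles opposite to $e$. They predicted that the partition function vanishes at $y$. Garay and Livine~\cite{GarLiv} tested this numerically, and Lis~\cite{Lis} proved it by extracting a flat $\SU(2)$ connection from the Kac--Ward matrix. The result extends to faces inscribed in circles, and for flat surfaces \eqref{eq:LB} gives the critical weights of~\cite{LisCP}.

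For a triangulation with $|E|$ edges these zeros depend on $|E|-1$ real parameters, whereas the zero set has complex dimension $|E|-1$. Livine and Bonzom conjectured that a complex continuation of \eqref{eq:LB} accounts for the rest~\cite{BonLiv}, having worked out the continuation for the tetrahedron in~\cite{tetra}. Lis~\cite{Lis} suggested that further zeros should come from a three dimensional version of Chelkak's s-embeddings~\cite{ChICM,Ch}, and asked for an analogue for dimers. We construct such a version, show that it gives every zero of every planar graph, and determine in what sense the conjecture holds.

We begin with the setup. Let $G^*=(U,E)$ be a finite simple $2$-connected plane graph, and let $G$ be its dual, with vertex set $V$. We identify dual edges. For $x\in\C^E$ let
\[
Z(x)=\sum_{\omega}\prod_{e\in\omega}x_e,
\]
where $\omega\subset E$ runs over the subgraphs of $G^*$ with all degrees even. Up to an explicit factor this is the Ising partition function with $\tanh J_e=x_e$. The assumptions on $G^*$ lose nothing: $Z$ is multiplicative over blocks, and is unchanged when an edge is subdivided and the new pieces get weight one. We write $x^e$ for $x$ with $x_e$ replaced by $0$, so that $Z(x^e)$ is the partition function with $e$ deleted. A zero $x$ is \emph{minimal} if $Z(x^e)\ne0$ for all $e$. We denote by $m(x)$ the nullity of the Kac--Ward matrix, recalled in Section~\ref{s:KW}.

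Draw $G^*$ with straight, nonhorizontal edges. The drawing serves only to fix signs. For a directed edge $h\in\vec E$, let $\bar h$ be its reversal, $\alpha_h\in(0,2\pi)$ its argument, and $\epsilon_h=\sgn\sin\alpha_h=-\epsilon_{\bar h}$. The edges leaving a vertex $u$ are always listed as $h_1,\dots,h_d$ in order of increasing argument. The sector between $h_j$ and $h_{j+1}$ (indices modulo $d$) is the \emph{corner} $uv_j$, where $v_j\in V$ is the face containing it. Thus $h_j$ has $v_j$ on its left and $v_{j-1}$ on its right. When a single edge $e$ is discussed, $h=uu'$ is one of its orientations and $v,v'$ are the faces to the left and right of $h$.

Equip $\C^3$ with the quadratic form $q(p)=p_1^2+p_2^2+p_3^2$. A \emph{similarity} is a map $p\mapsto\lambda Op+p_0$ with $\lambda\ne0$ and $O\in\SO(3,\C)$. For \emph{spinors} $a,b\in\C^2$ put
\begin{equation}\label{eq:product}
ab=\big(a_1b_1-a_2b_2,\ a_1b_2+a_2b_1,\ i(a_1b_1+a_2b_2)\big),\qquad [a,b]=a_1b_2-a_2b_1 .
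\end{equation}
Then $q(ab)=[a,b]^2$, and every $p$ with $q(p)=0$ is the square of a spinor, unique up to sign.

A \emph{null map} is a map $S:U\cup V\to\C^3$ with $q(S_v-S_u)=0$ for every corner $uv$. It draws the quadrangulation of the sphere with faces $uvu'v'$ using null edges. A \emph{lift} of $S$ is a choice of spinors with $\xi_{uv}^2=S_v-S_u$. At each $u$ we write $\xi_j=\xi_{uv_j}$ for $1\le j\le d$, and set
\begin{equation}\label{eq:pm}
\xi_0=-\xi_d,\qquad \xi^\pm_{h_j}=\xi_j\pm\xi_{j-1},\qquad \ell_h=[\xi_h^+,\xi_h^-].
\end{equation}
Since $\xi_h^+\xi_h^-=S_v-S_{v'}$, the number $\ell_h$ is a complex length: $\ell_h^2=q(S_v-S_{v'})$. We say that $S$ \emph{carries} the weights $x$ if some lift satisfies
\begin{equation}\label{eq:carry}
\xi_h^-=\epsilon_h\,x_e\,\xi_{\bar h}^+\qquad\text{for all }h\in\vec E .
\end{equation}
In that case $\ell_h=\epsilon_hx_e[\xi_h^+,\xi_{\bar h}^+]=\ell_{\bar h}=:\ell_e$. The lift determines $x_e$, as a ratio of two parallel spinors, unless the quadrilateral $uvu'v'$ is collapsed to a point.

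We call $S$ \emph{nondegenerate} if $q(S_v-S_{v'})\neq0$ for every edge. The product $\prod_{h\in\vec E}\ell_h$ does not depend on the lift and equals $\pm\prod_{e\in E}q(S_v-S_{v'})$. A nondegenerate null map is \emph{even} if the sign is $+$.

\begin{theorem}[All zeros]\label{thm:main}
Let $x\in\C^E$.
\begin{enumerate}[\rm(i)]
\item $Z(x)=0$ if and only if $x$ is carried by a nonconstant null map.
\item A nondegenerate null map carries some weights if and only if it is even. These weights satisfy
\begin{equation}\label{eq:diag}
4x_e^2\,q(S_u-S_{u'})=(1-x_e^2)^2\,q(S_v-S_{v'}),
\end{equation}
that is, $\sinh 2J_e$ is the ratio of the lengths of the two diagonals of $uvu'v'$.
\item $x$ is carried by a nondegenerate null map if and only if $m(x^e)<m(x)$ for all $e$.
\item $x$ is carried by exactly one nondegenerate null map, up to similarity, if and only if $x$ is a minimal zero. After rescaling the map one then has
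\[
\ell_e=Z(x^e)\qquad\text{for all }e\in E .
\]
Minimal zeros are open and dense in the set of all zeros.
\end{enumerate}
\end{theorem}

Next we continue \eqref{eq:LB} to complex geometry. A \emph{complex immersion} of $G$ is a map $\I:V\to\C^3$ together with, for each $u\in U$, a centre $\cc_u\in\C^3$, a radius $R_u\in\C\setminus\{0\}$, a frame $O_u\in\SO(3,\C)$, and angles $\varphi_{h_1},\dots,\varphi_{h_d}\in\C\setminus\pi\mathbb Z$ with sum $\pi$, such that
\begin{equation}\label{eq:circle}
\I_{v_j}=\cc_u+R_uO_u(\cos2s_j,\sin2s_j,0),\qquad s_j=\varphi_{h_1}+\dots+\varphi_{h_j},
\end{equation}
and such that the two faces at each edge agree on its length:
\[
2R_u\sin\varphi_h=2R_{u'}\sin\varphi_{\bar h}=:\ell_e .
\]
For triangulations these conditions impose only nondegeneracy. By Lemma~\ref{lem:triangle} below, any map $\I$, with any choice of square roots $\ell_e$ of $q(\I_v-\I_{v'})$, extends to a complex immersion provided that the lengths are nonzero and each triangle has nonzero Heron polynomial
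\[
\Delta=(\ell_1+\ell_2+\ell_3)(\ell_1+\ell_2-\ell_3)(\ell_1-\ell_2+\ell_3)(-\ell_1+\ell_2+\ell_3).
\]
An immersion is \emph{real} if all its data are real, $R_u>0$ and $\varphi_h\in(0,\pi)$. This is the setting of~\cite{Lis}. A real immersion is \emph{locally embedded} if each face has at least three sides and the faces at each $\I_v$ cut out a simple closed curve on a small sphere around $\I_v$.

Let $\ee_1,\ee_2,\ee_3$ be the standard basis, $\n_u=O_u\ee_3$ and $\tau_h=(\I_v-\I_{v'})/\ell_e$. The dihedral angle $\vartheta_e\in\C$ is defined modulo $2\pi$ by $\n_{u'}=\cos\vartheta_e\,\n_u+\sin\vartheta_e\,\tau_h\times\n_u$. Fix square roots of the radii and put
\begin{equation}\label{eq:weight}
y_e=e^{i\vartheta_e/2}\,\frac{\sqrt{R_u}\,\sin(\varphi_h/2)}{\sqrt{R_{u'}}\,\cos(\varphi_{\bar h}/2)},\qquad\text{so that}\qquad y_e^2=e^{i\vartheta_e}\tan\frac{\varphi_h}2\tan\frac{\varphi_{\bar h}}2 .
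\end{equation}
Neither $\vartheta_e$ nor $y_e$ depends on the orientation of $e$. The sign of $y_e$ depends on $\vartheta_e$ modulo $4\pi$, and we fix it as follows. Let
\[
\Upsilon_2(\gamma)=\begin{pmatrix}e^{i\gamma/2}&0\\0&e^{-i\gamma/2}\end{pmatrix},\qquad
\Upsilon_3(\gamma)=\begin{pmatrix}\cos\frac\gamma2&-\sin\frac\gamma2\\ \sin\frac\gamma2&\cos\frac\gamma2\end{pmatrix}.
\]
If $k_1,\dots,k_n$ are the consecutive directed edges with $v$ on their left, and $k_{n+1}=k_1$, let
\[
H_v=\Upsilon_2(\vartheta_{k_1})\Upsilon_3(\beta_1)\cdots\Upsilon_2(\vartheta_{k_n})\Upsilon_3(\beta_n),\qquad \beta_j=\pi-\varphi_{\bar k_j}-\varphi_{k_{j+1}} .
\]
The $\beta_j$ are the angles of the faces at $\I_v$. A choice of the numbers $\vartheta_e$ is \emph{coherent} if $H_v=-\Id$ for all $v$. We then call $y$ \emph{Livine--Bonzom weights} of the immersion.

\begin{theorem}[Complex Livine--Bonzom zeros]\label{thm:complex}
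\leavevmode
\begin{enumerate}[\rm(i)]
\item Every complex immersion admits a coherent choice of angles, and $Z(y)=0$ for every such choice. For a locally embedded real immersion, the choice $\vartheta_e\in(-\pi,\pi)$ is coherent.
\item Let $G$ be a triangulation and let $x$ be a zero with $\nabla Z(x)\ne0$. Then $x$ are Livine--Bonzom weights of a complex immersion if and only if the numbers $Z(x^e)$ are nonzero and have nonzero Heron polynomial on every triangle. The map $\I$ is then unique up to similarity, and its edge lengths are proportional to $Z(x^e)$.
\item For every triangulation, the Livine--Bonzom weights contain an open dense subset of the zero set. For the tetrahedron they are not the whole zero set.
\end{enumerate}
\end{theorem}

Our third result says which zeros come from real immersions.

\begin{theorem}[Real zeros]\label{thm:real}
Let $\varphi:\vec E\to(0,\pi)$ sum to $\pi$ over the edges leaving each vertex, and suppose that
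\[
|x_e|^2\le\tan(\varphi_h/2)\tan(\varphi_{\bar h}/2)\qquad\text{for all }e\in E .
\]
Then $Z(x)=0$ if and only if $x$ are Livine--Bonzom weights of a real immersion with angles $\varphi$. Every such zero is minimal, and in particular simple.
\end{theorem}

That the interiors of these polydiscs contain no zeros follows from the operator norm computation in~\cite{LisPT}. Theorem~\ref{thm:real} shows that the zeros of~\cite{BonLiv,Lis} are exactly the zeros on their boundaries.

As in~\cite{Lis}, the proofs start from the Kac--Ward matrix. Equation \eqref{eq:carry} is a form of the classical propagation equation for Ising fermions (see~\cite{Mercat,Ch}), whose relation to the Kac--Ward kernel is known~\cite{LisFO,Cim,CCK}. The idea of integrating the squares of its solutions is that of Chelkak's s-embeddings. We combine these with the observation that at a zero the kernel has even dimension. It therefore contains two independent solutions, which are the two components of a spinor field, and the derivative of a Pfaffian identifies the resulting lengths. For immersions we use the moving frames of~\cite{Lis}, with $\SL(2,\C)$ in place of $\SU(2)$.

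\begin{remark}
Null maps can be seen in real space. Following Laguerre, identify the point $\cc-iR\n\in\C^3$ with the oriented circle in $\R^3$ with centre $\cc$, radius $R\ge0$ and unit normal $\n$. Two circles are null separated when $\cc-\cc'$ and $R\n-R'\n'$ are orthogonal and equally long. If $R'=0$, this says that $\cc'$ lies on the first circle. So real immersions are the case in which the circles attached to $V$ shrink to points. If instead the spinors are real, then $\xi^2=(\operatorname{Re}\mathcal X^2,\operatorname{Im}\mathcal X^2,i|\mathcal X|^2)$, where $\mathcal X$ is $\xi$ read as a complex number. This is the local definition of an s-embedding lifted to Minkowski space~\cite{Ch,ADMPS}.
\end{remark}

\begin{remark}
For every trivalent $G^*$ as above,
\[
\min\big\{\max_e|x_e| : Z(x)=0\big\}=1/\sqrt3 .
\]
The lower bound is Theorem~\ref{thm:real} with $\varphi\equiv\pi/3$. For equality, colour $V$ properly with four colours~\cite{RSST} and send the colours to the vertices of a regular tetrahedron. This is a real immersion with equilateral faces.
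\end{remark}

\begin{remark}
The same method describes the generic zeros of planar dimer models, bipartite or not. See Theorem~\ref{thm:dimer}.
\end{remark}

\section{Proofs}

\subsection{The Kac--Ward matrix}\label{s:KW}
If $k\ne\bar h$ starts where $h$ ends, let $\angle(h,k)\in(-\pi,\pi)$ be the turning angle from $h$ to $k$, and let $\Lambda_{hk}=x_e\,e^{i\angle(h,k)/2}$, where $e$ is the edge of $h$. All other entries of $\Lambda$ vanish. By definition $m(x)=\dim\ker(\Id-\Lambda)$. We use the Kac--Ward formula~\cite{KacWard}; a proof can be found in~\cite{CCK}.

\begin{theorem}\label{thm:KW}
For all $x\in\C^E$ we have $\det(\Id-\Lambda)=Z(x)^2$.
\end{theorem}

Define antisymmetric matrices $A$ and $X$ indexed by $\vec E$ as follows. Put $A_{hk}=\sgn(\alpha_h-\alpha_k)$ if $h$ and $k$ leave the same vertex, put $X_{h\bar h}=\epsilon_hx_e$, and let all other entries be zero. Since $\alpha_{\bar h}=\alpha_h+\pi\epsilon_h$,
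\[
\angle(h,k)=\alpha_k-\alpha_{\bar h}+\pi A_{\bar hk}=\alpha_k-\alpha_h+\pi(A_{\bar hk}-\epsilon_h),
\]
and hence $e^{i\angle(h,k)/2}=e^{-i\alpha_h/2}\,\epsilon_hA_{\bar hk}\,e^{i\alpha_k/2}$. This shows that $\Lambda$ is conjugate to $XA$. Moreover, the boundary $k_1,\dots,k_n$ of a face is a simple polygon with total turning $\pm2\pi$, so
\begin{equation}\label{eq:face}
\prod_{j=1}^n\epsilon_{k_j}A_{\bar k_jk_{j+1}}=-1 .
\end{equation}

\subsection{A change of coordinates and a Pfaffian}
Let $N(x)$ be the space of \emph{scalar} functions $\xi$ on the corners that satisfy \eqref{eq:carry}, with $\xi^\pm$ defined by \eqref{eq:pm}. A spinor solution of \eqref{eq:carry} is the same thing as a pair of elements of $N(x)$. For any $\xi$,
\[
(A\xi^-)_{h_j}=(\xi_{j-1}-\xi_0)-(\xi_d-\xi_j)=\xi^+_{h_j}.
\]
Since $2\xi_j=\xi^+_{h_j}+\xi^-_{h_j}$, the map $\xi\mapsto\xi^-$ is injective, and so it is a bijection onto $\C^{\vec E}$. Equation \eqref{eq:carry} reads $\xi^-=X\xi^+=XA\xi^-$. Therefore $\dim N(x)=m(x)$, and $\xi\mapsto(\xi^-,\xi^+)$ identifies $N(x)$ with the kernel of the antisymmetric matrix
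\[
K(x)=\begin{pmatrix}A&-\Id\\ \Id&-X\end{pmatrix}.
\]
We have $\det K=\det(\Id-XA)=Z^2$, so $\Pf K=\pm Z$ as polynomials. We need a standard fact from linear algebra.

\begin{lemma}\label{lem:pf}
Let $K$ be a singular antisymmetric matrix of even order, and let $P$ be the antisymmetric matrix with $P_{rs}=\partial\Pf K/\partial K_{rs}$ for $r<s$. Then $\dim\ker K$ is even, and it equals two if and only if $P\ne0$. In that case, if the two components of $(\zeta_r)_r$ form a basis of $\ker K$, then $P_{rs}=c\,[\zeta_r,\zeta_s]$ for a constant $c\ne0$.
\end{lemma}

\begin{proof}
The rank of $K$ is the largest order of a principal submatrix with nonzero Pfaffian, and $\pm P_{rs}$ is the Pfaffian of $K$ with the indices $r,s$ removed. This gives the first two claims. Row expansion of the Pfaffian gives $KP^T=\Pf(K)\,\Id=0$. Hence the columns of $P$ lie in $\ker K$, and by antisymmetry $P$ lies in the line $\bigwedge^2\ker K$.
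\end{proof}

\begin{lemma}\label{lem:kernel}
The number $m(x)$ is even, and it is positive exactly when $Z(x)=0$. If $Z(x)=0$ and $\nabla Z(x)\ne0$, then $m(x)=2$. If $m(x)=2$ and the components of $\xi$ form a basis of $N(x)$, then $Z(x^e)=c\,\ell_e$ for all $e$, with a constant $c\ne0$.
\end{lemma}

\begin{proof}
The variable $x_e$ enters $K$ only through the pair of entries $-X_{h\bar h},-X_{\bar hh}$. So the first two sentences follow from Lemma~\ref{lem:pf}, which also gives $\partial_eZ=c'\epsilon_h[\xi^+_h,\xi^+_{\bar h}]$ with $c'\ne0$ when $m(x)=2$. As $Z$ is affine in $x_e$ and $Z(x)=0$, we get $Z(x^e)=-x_e\partial_eZ=-c'\ell_e$.
\end{proof}

\subsection{Spinors and null maps}
We recall the classical properties of the product \eqref{eq:product}. For the standard basis $f_1,f_2$ of $\C^2$, the vectors
\[
f_1^2=(1,0,i),\qquad f_1f_2=(0,1,0),\qquad f_2^2=(-1,0,i)
\]
form a basis of $\C^3$. The product is thus the multiplication of linear forms in two variables. In particular it has no zero divisors, and the factors of a nonzero product are unique up to order and scaling.

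Each $g\in\GL(2,\C)$ acts on $\C^3$ by $\rho(g)(ab)=(ga)(gb)$. The homomorphism $\rho$ maps $\SL(2,\C)$ onto $\SO(3,\C)$ with kernel $\pm\Id$, maps $\SU(2)$ onto $\SO(3,\R)$, and maps $\GL(2,\C)$ onto the linear similarities. For $r=2,3$, one checks on the basis above that $\rho(\Upsilon_r(\gamma))$ is the right-handed rotation by $\gamma$ about $\ee_r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Every spinor solution $\xi$ of \eqref{eq:carry} is a lift of a null map, unique up to translation. Indeed, the sum of the increments $\pm\xi^2$ around the quadrilateral $uvu'v'$ is
\[
\xi_h^+\xi_h^-+\xi_{\bar h}^+\xi_{\bar h}^-=(\epsilon_h+\epsilon_{\bar h})\,x_e\,\xi_h^+\xi_{\bar h}^+=0,
\]
and these quadrilaterals tile the sphere. The map is nonconstant exactly when $\xi\ne0$. Now apply Lemma~\ref{lem:kernel}.

(ii) Take any lift of a nondegenerate $S$. At each edge $\xi_h^+\xi_h^-=-\xi_{\bar h}^+\xi_{\bar h}^-\ne0$. By unique factorisation there is $t\neq 0$ such that
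\[
(\xi_h^-,\xi_{\bar h}^-)=(t\xi_{\bar h}^+,-t\xi_h^+)\qquad\text{or}\qquad(\xi_{\bar h}^+,\xi_{\bar h}^-)=(t\xi_h^+,-t^{-1}\xi_h^-).
\]
In the first case $\ell_h=\ell_{\bar h}$, and \eqref{eq:carry} holds at $h$ and $\bar h$ with $x_e=\epsilon_ht$. In the second case $\ell_h=-\ell_{\bar h}\neq0$, so \eqref{eq:carry} cannot hold at both, and we call $e$ bad. The map is even exactly when the number of bad edges is even. Changing the sign of the spinor at one corner reverses $\ell_h$ for precisely the two directed edges bounding that corner. Any two edges are joined by a chain of corners, so bad edges can be removed in pairs. This proves the first claim.

For \eqref{eq:diag}, orient $e$ so that $\epsilon_h=1$ and let $a=\xi_h^+$, $b=\xi_{\bar h}^+$. Then
\[
S_v-S_{v'}=x_e\,ab,\qquad S_u-S_{u'}=\tfrac14(b+x_ea)^2-\tfrac14(a+x_eb)^2=\tfrac14(1-x_e^2)(b-a)(b+a).
\]
The values of $q$ on these vectors are $x_e^2[a,b]^2$ and $\frac14(1-x_e^2)^2[a,b]^2$.

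(iii) Define $\pi_e:N(x)\to\C^2$ by $\pi_e\xi=(\xi_h^+,\xi_{\bar h}^+)$. The length $\ell_e$ is a polynomial on the space $N(x)^2$ of spinor solutions. It is not identically zero if and only if
\begin{equation}\label{eq:onto}
x_e\ne0\quad\text{and}\quad\pi_e\text{ is onto}.
\end{equation}
So a nondegenerate map carrying $x$ exists if and only if \eqref{eq:onto} holds for every $e$.

Note that $\ker\pi_e\subset N(x^e)$. If \eqref{eq:onto} fails, then either $x^e=x$ or $m(x^e)\ge m(x)-1$, and by parity $m(x^e)\ge m(x)$. Suppose that \eqref{eq:onto} holds. Let $\xi\in N(x)$ and $\tilde\xi\in N(x^e)$ correspond to $w\in\ker K(x)$ and $\tilde w\in\ker K(x^e)$. Then
\[
0=w^T\big(K(x^e)-K(x)\big)\tilde w=\epsilon_hx_e\big(\xi_h^+\tilde\xi_{\bar h}^+-\xi_{\bar h}^+\tilde\xi_h^+\big).
\]
As $\xi$ is arbitrary, $\tilde\xi_h^+=\tilde\xi_{\bar h}^+=0$. Hence $N(x^e)=\ker\pi_e$ and $m(x^e)=m(x)-2$.

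(iv) At a minimal zero $x_e\partial_eZ=-Z(x^e)\ne0$. By Lemma~\ref{lem:kernel}, $m(x)=2$ and a basis of $N(x)$ gives a nondegenerate map with lengths proportional to $Z(x^e)$. The components of any spinor solution with nonzero lengths are independent, so two such solutions differ by an element of $\GL(2,\C)$, and their null maps are similar.

Conversely, let $x$ be carried by a nondegenerate map. If $m(x)=2$, then $m(x^e)=0$ for all $e$ by (iii), so $x$ is minimal. If $m(x)\ge4$, the planes in $N(x)$ whose bases give nondegenerate maps form a nonempty open subset of the Grassmannian, so there are infinitely many. One similarity class accounts for finitely many planes, because a null map has finitely many lifts and linear similarities come from $\GL(2,\C)$. So uniqueness fails.

For density we show that $Z$ is irreducible. Suppose that $Z=F_1F_2$ with nonconstant factors, normalised by $F_1(0)=F_2(0)=1$. Since $Z$ has degree one in every variable, $F_1$ and $F_2$ depend on complementary sets of edges. Each is obtained from $Z$ by setting the other variables to zero, so its monomials are even subgraphs. By $2$-connectivity some cycle meets both sets. Its monomial is a product of a monomial of $F_1$ and one of $F_2$. A proper nonempty part of the cycle is then even, which is absurd. It follows that
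\begin{equation}\label{eq:dense}
\parbox{0.8\textwidth}{a nonzero polynomial that omits some variable is nonzero on an open dense subset of $\{Z=0\}$,}
\end{equation}
because it is not a multiple of $Z$. This applies to each $Z(x^e)$.
\end{proof}

\subsection{Complex immersions and an \texorpdfstring{$\SL(2,\C)$}{SL(2,C)} connection}
Given a complex immersion, choose $g_u\in\SL(2,\C)$ with $\rho(g_u)=O_u$, and at each $u$ put
\begin{equation}\label{eq:lift}
\xi_j=\sqrt{R_u}\;g_u(\cos s_j\,f_1+\sin s_j\,f_2),\qquad 0\le j\le d .
\end{equation}
This agrees with $\xi_0=-\xi_d$, as $s_0=0$ and $s_d=\pi$. Since $\xi_j^2=R_uO_u(\cos2s_j,\sin2s_j,i)$, it is a lift of the null map
\begin{equation}\label{eq:foci}
S_v=\I_v,\qquad S_u=\cc_u-iR_u\n_u .
\end{equation}
For $h=h_j$ let $g_h=g_u\Upsilon_3(s_{j-1}+s_j)$. Then
\begin{equation}\label{eq:half}
\xi_h^+=2\sqrt{R_u}\cos(\varphi_h/2)\,g_hf_1,\qquad \xi_h^-=2\sqrt{R_u}\sin(\varphi_h/2)\,g_hf_2 .
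\end{equation}
In particular $[\xi_h^+,\xi_h^-]=2R_u\sin\varphi_h$. So the two meanings of $\ell_e$ agree, and $S$ is nondegenerate.

\begin{lemma}\label{lem:connection}
For any choice of the angles $\vartheta_e$ there are signs $\eta_e$ such that
\begin{equation}\label{eq:transport}
g_{\bar h}=\epsilon_h\eta_e\,g_h\Upsilon_2(\vartheta_e)\Upsilon_3(\pi)\qquad\text{for all }h\in\vec E.
\end{equation}
The lift \eqref{eq:lift} satisfies \eqref{eq:carry} with $x_e=\eta_ey_e$, and $H_v=-\big(\prod_{j}\eta_{k_j}\big)\Id$ for every $v$.
\end{lemma}

\begin{proof}
By \eqref{eq:half}, $\I_v-\I_{v'}=\xi_h^+\xi_h^-=\ell_e\,\rho(g_h)\ee_2$. Hence the columns of $\rho(g_h)$ are $\tau_h\times\n_u$, $\tau_h$, $\n_u$. By the definition of $\vartheta_e$, the rotation $\rho(g_h\Upsilon_2(\vartheta_e)\Upsilon_3(\pi))$ sends $\ee_2$ to $-\tau_h=\tau_{\bar h}$ and $\ee_3$ to $\n_{u'}$, so it equals $\rho(g_{\bar h})$. Thus $g_{\bar h}=\sigma_hg_h\Upsilon_2(\vartheta_e)\Upsilon_3(\pi)$ with $\sigma_h=\pm1$. Since $(\Upsilon_2(\vartheta_e)\Upsilon_3(\pi))^2=-\Id$, we have $\sigma_{\bar h}=-\sigma_h$, and $\eta_e=\epsilon_h\sigma_h$ is well defined.

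Applying \eqref{eq:transport} to $f_1$ gives $g_{\bar h}f_1=\epsilon_h\eta_ee^{-i\vartheta_e/2}g_hf_2$. Together with \eqref{eq:half} and \eqref{eq:weight}, this is $\xi_h^-=\epsilon_h\eta_ey_e\xi_{\bar h}^+$.

Finally, $\bar k_j$ is the counterclockwise successor of $k_{j+1}$ at their common vertex. The definition of $g_h$ gives
\[
g_{\bar k_j}=A_{\bar k_jk_{j+1}}\,g_{k_{j+1}}\Upsilon_3(\varphi_{\bar k_j}+\varphi_{k_{j+1}}).
\]
Here the sign is $-1$ exactly when $(k_{j+1},\bar k_j)=(h_d,h_1)$, and it comes from $\Upsilon_3(2\pi)=-\Id$. With \eqref{eq:transport} we obtain
\[
g_{k_{j+1}}=\eta_{k_j}\epsilon_{k_j}A_{\bar k_jk_{j+1}}\;g_{k_j}\Upsilon_2(\vartheta_{k_j})\Upsilon_3(\beta_j).
\]
Going once around $v$ and using \eqref{eq:face} gives the formula for $H_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}(i)]
By \eqref{eq:transport}, adding $2\pi$ to $\vartheta_e$ reverses $\eta_e$ and no other sign. So we can arrange $\eta\equiv1$, which is a coherent choice. Conversely, for any coherent choice the product of $\eta$ around each face of $G^*$ is one, so $\eta_{uu'}=\kappa_u\kappa_{u'}$ for some signs $\kappa_u$. Replacing $g_u$ by $\kappa_ug_u$ makes $\eta\equiv1$. Hence \eqref{eq:foci} carries $y$, and $Z(y)=0$.

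Now let the immersion be real and locally embedded, with $\vartheta_e\in(-\pi,\pi)$. Let the angles in the product $g_{k_1}H_v$ grow from zero to their values, one at a time from left to right. This is a path in $\SU(2)$ from $g_{k_1}$ to $g_{k_1}H_v$, and its image $F$ under $\rho$ is a loop. While $\beta_j$ grows, the point $-F\ee_2$ moves with unit tangent $F\ee_1$ from $-\tau_{k_j}$ to $-\tau_{k_{j+1}}$, along a great circle arc of length $\beta_j\in(0,\pi)$. While $\vartheta_{k_j}$ grows, the point rests and the tangent turns by $\vartheta_{k_j}$.

So, viewing $\SO(3,\R)$ as the unit tangent bundle of the sphere, $F$ is the tangent lift of the simple closed curve cut out at $\I_v$, with its corners rounded. Project stereographically from a point off the curve. By Hopf's Umlaufsatz the tangent makes exactly one turn. Hence $F$ is homotopic to a full rotation about a fixed axis, and $H_v=-\Id$.
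\end{proof}

The construction can be reversed.

\begin{lemma}\label{lem:reverse}
Suppose that a solution $\xi$ of \eqref{eq:carry} has the form \eqref{eq:lift} at every $u$, with $R_u\ne0$, $g_u\in\SL(2,\C)$ and angles in $\C\setminus\pi\mathbb Z$ summing to $\pi$. Let $S$ be its null map. Then $\I=S|_V$, with these radii and angles, $O_u=\rho(g_u)$ and $\cc_u=S_u+iR_u\n_u$, is a complex immersion, and $x$ are Livine--Bonzom weights of it.
\end{lemma}

\begin{proof}
Squaring \eqref{eq:lift} gives \eqref{eq:circle}, and $\ell_h=\ell_{\bar h}$ holds by \eqref{eq:carry}. Choose the $\vartheta_e$ so that $\eta\equiv1$. This choice is coherent, and $\xi$ solves \eqref{eq:carry} for both $x$ and $y$. As $\xi^+_{\bar h}\ne0$, we get $x=y$.
\end{proof}

\subsection{Triangulations}

\begin{lemma}\label{lem:triangle}
Let $p_1,p_2,p_3=p_0$ be points of $\C^3$, let $\ell_j^2=q(p_j-p_{j-1})$, and suppose that $\ell_1\ell_2\ell_3\Delta\ne0$. Then the points can be written as in \eqref{eq:circle}, with angles $\varphi_j$ summing to $\pi$ and $\ell_j=2R\sin\varphi_j$. Conversely, every triangular face of a complex immersion has $\Delta\ne0$.
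\end{lemma}

\begin{proof}
The Gram determinant of two sides is $\Delta/4$. So $\Delta\ne0$ if and only if the points span an affine plane on which $q$ is nondegenerate. This gives the last claim, since three distinct points on a circle of nonzero radius are not collinear.

If $\Delta\ne0$, the plane contains a point $\cc$ such that $q(p_j-\cc)=R^2$ does not depend on $j$. If $R=0$, the three points lie on the two null lines through $\cc$, and some $\ell_j$ vanishes. Hence $R\ne0$, and $p_j=\cc+RO(\cos2s_j,\sin2s_j,0)$ for some $O\in\SO(3,\C)$, with $s_0=0$ and $s_3\in\pi\mathbb Z$. The angles $\varphi_j=s_j-s_{j-1}$ satisfy $\ell_j=\pm2R\sin\varphi_j$. Adding $\pi$ to some of them makes all signs $+$ and does not move the points. If their sum is now an even multiple of $\pi$, add $\pi$ to all three and replace $(R,O)$ by $(-R,\,O\operatorname{diag}(-1,-1,1))$. Finally change one angle by a multiple of $2\pi$.
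\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}(ii) and (iii)]
We claim that any $x$ are Livine--Bonzom weights if and only if \eqref{eq:carry} has a spinor solution whose lengths are nonzero and have $\Delta\ne0$ on every triangle. Necessity follows from the proof of (i) and Lemma~\ref{lem:triangle}.

For sufficiency, let $S$ be the null map of such a solution. At each $u$ apply Lemma~\ref{lem:triangle} to the points $S_{v_j}$ and the lengths $\ell_{h_j}=2[\xi_{j-1},\xi_j]$. The spinors $\sqrt R(\cos s_j\,f_1+\sin s_j\,f_2)$, $j=1,2,3$, then have the same nonzero pairwise brackets as $\xi_1,\xi_2,\xi_3$. Two such triples differ by an element of $\SL(2,\C)$. So $\xi$ has the form \eqref{eq:lift}, and Lemma~\ref{lem:reverse} proves the claim.

If $\nabla Z(x)\ne0$, then by Lemma~\ref{lem:kernel} the lengths of every solution with independent components are proportional to $Z(x^e)$, with a nonzero factor. This gives (ii), uniqueness being part of Theorem~\ref{thm:main}(iv).

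For (iii), fix $u$ and write $Z=Z_\emptyset+Z_{12}+Z_{13}+Z_{23}$ according to which of the three edges $e_1,e_2,e_3$ at $u$ are used. Then $Z(x^{e_1})=Z_\emptyset+Z_{23}$, and similarly for $e_2,e_3$. On $\{Z=0\}$ the Heron polynomial of these three numbers is $-16Z_\emptyset Z_{12}Z_{13}Z_{23}$. Each factor omits a variable, and is a nonzero polynomial because any two edges lie on a cycle. Density follows from \eqref{eq:dense} and (ii).

Lastly, let $G^*$ be the complete graph on $\{1,2,3,4\}$, with
\[
x_{13}=x_{14}=2,\qquad x_{23}=3,\qquad x_{24}=-3 .
\]
Summing over the empty set, four triangles and three quadrilaterals gives
\[
Z=1+(6-6)x_{12}+(4-9)x_{34}-36+(6-6)x_{12}x_{34}=-35-5x_{34}.
\]
For $x_{34}=-7$ and any $x_{12}$ this is a zero with $\nabla Z\ne0$, and $Z(x^e)=0$ for $e=12$. By (ii) it does not come from a complex immersion.
\end{proof}

\subsection{Real immersions}
The following argument is the equality case of the norm estimate used in~\cite{LisPT,Lis}. In our coordinates that estimate is Wirtinger's inequality.

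\begin{proof}[Proof of Theorem~\ref{thm:real}]
One implication is Theorem~\ref{thm:complex}(i). Assume that $Z(x)=0$, let $\xi\in N(x)$, and put $t_h=\tan(\varphi_h/2)$. At a vertex $u$, let $f:[0,\pi]\to\C$ be the continuous function with $f(s_j)=\xi_j$ and $f''=-f$ on each $(s_{j-1},s_j)$. Let $r$ be the coordinate on this interval centred at its midpoint, and write $f=a\cos r+b\sin r$ there. For $h=h_j$,
\begin{equation}\label{eq:ab}
t_h|\xi_h^+|^2=2|a|^2\sin\varphi_h,\qquad t_h^{-1}|\xi_h^-|^2=2|b|^2\sin\varphi_h,
\end{equation}
and the integral of $|f'|^2-|f|^2$ over the interval is $(|b|^2-|a|^2)\sin\varphi_h$. Therefore
\[
W_u:=\sum_{j=1}^d\Big(t_{h_j}^{-1}|\xi_{h_j}^-|^2-t_{h_j}|\xi_{h_j}^+|^2\Big)=2\int_0^\pi\big(|f'|^2-|f|^2\big).
\]
Since $f(\pi)=-f(0)$, we can expand $f$ in the functions $e^{iks}$ with $k$ odd. This shows that $W_u\ge0$, with equality only if $f(s)=a_u\cos s+b_u\sin s$ on all of $[0,\pi]$. On the other hand,
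\[
\sum_uW_u=\sum_{h\in\vec E}\Big(t_h^{-1}|\xi_h^-|^2-t_{\bar h}|\xi_{\bar h}^+|^2\Big),
\]
and the term of $h$ equals $(|x_e|^2/t_h-t_{\bar h})|\xi_{\bar h}^+|^2\le0$. So all these terms and all $W_u$ vanish.

We thus have linear functionals $a_u,b_u$ on $N(x)$ with $\xi_j=a_u\cos s_j+b_u\sin s_j$. Consider the Hermitian forms $B_u=|a_u|^2+|b_u|^2$. The pairs $(a,b)$ and $(a_u,b_u)$ differ by a real rotation, so \eqref{eq:ab} gives
\[
2\sin\varphi_h\,B_u=t_h|\xi_h^+|^2+t_h^{-1}|\xi_h^-|^2=t_{\bar h}^{-1}|\xi_{\bar h}^-|^2+t_{\bar h}|\xi_{\bar h}^+|^2=2\sin\varphi_{\bar h}\,B_{u'} .
\]
By connectivity $B_u=R_uB$ for a single form $B$ and some $R_u>0$. The form $B$ is positive definite, because $\xi=0$ if all $B_u(\xi)$ vanish. It has rank at most two, so $m(x)=2$.

Now let $\xi$ be a spinor solution whose components are a $B$-orthonormal basis of $N(x)$. It has the form \eqref{eq:lift} with unitary matrices $g_u$, and $\ell_h=2R_u\sin\varphi_h\det g_u$. Since $\ell_h=\ell_{\bar h}$ and $R_u\sin\varphi_h=R_{u'}\sin\varphi_{\bar h}$, the determinant does not depend on $u$. After multiplying $\xi$ by a phase, $g_u\in\SU(2)$ for all $u$.

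Lemma~\ref{lem:reverse} now gives an immersion with weights $x$ and with real frames, radii and angles. All differences $\I_v-\cc_u$ at corners are real, so a translation makes the immersion real. Its lengths are nonzero, and hence $x$ is minimal by Lemma~\ref{lem:kernel}.
\end{proof}

\begin{remark}
Neither evenness nor coherence is automatic. In the null map \eqref{eq:foci} of a real triangulation, replace one point $S_u$ by its complex conjugate. This amounts to replacing $(R_u,O_u)$ by $(-R_u,O_u\operatorname{diag}(-1,-1,1))$, which reverses three of the $\ell_h$. The new null map is not even.

Next, deform a triangular bipyramid so that exactly one angle $\vartheta_e$ passes through $\pi$. If all angles are taken in $[-\pi,\pi]$, the limits $y,\tilde y$ of the weights from the two sides differ only in the sign of $y_e$. If both were zeros, so would be their midpoint $y^e$, contradicting the minimality in Theorem~\ref{thm:real}. So for immersions that are not locally embedded, principal values of the angles in \eqref{eq:LB} must in general be replaced by a coherent choice.
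\end{remark}

\subsection{The dimer model}
Let $\mathcal G$ be a finite connected simple plane graph with at least one edge, in which every edge belongs to a perfect matching. Let $D(\nu)=\sum_M\prod_{e\in M}\nu_e$, where $M$ runs over the perfect matchings. By Kasteleyn's theorem~\cite{Kas} there are signs $\epsilon_{rs}=-\epsilon_{sr}$ on the directed edges such that the matrix $K_{rs}=\epsilon_{rs}\nu_{rs}$ has $\Pf K=\pm D(\nu)$.

A \emph{null polyhedron} consists of a point $S_f\in\C^3$ for each face $f$ and a spinor $\zeta_r$ for each vertex $r$. We require that $[\zeta_r,\zeta_s]\ne0$ for adjacent vertices, and that the points $S_f$ around $r$ lie in an affine plane orthogonal to the null vector $\zeta_r^2$. The orthogonal complement of $\zeta_r^2$ is $\zeta_r\C^2$, and $\zeta_r\C^2\cap\zeta_s\C^2=\C\,\zeta_r\zeta_s$. We can therefore define the \emph{weights} of the polyhedron by
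\begin{equation}\label{eq:dimer}
S_f-S_{f'}=\epsilon_{rs}\nu_{rs}\,\zeta_r\zeta_s,
\end{equation}
where $f$ and $f'$ lie to the left and right of the edge $rs$. This is a nonbipartite relative of the Coulomb gauges of~\cite{KLRR}. Edge vectors of the same form appear in Lam's Weierstrass representation of discrete minimal surfaces~\cite{Lam}.

\begin{theorem}\label{thm:dimer}
The weights of a null polyhedron satisfy $D(\nu)=0$. Every zero with $\partial_eD(\nu)\ne0$ for all $e$ comes from a null polyhedron, unique up to translations and the action of $\GL(2,\C)$. Such zeros are open and dense in $\{D=0\}$.
\end{theorem}

\begin{proof}
Summing \eqref{eq:dimer} around $r$ gives $\zeta_r\sum_sK_{rs}\zeta_s=0$. Hence $K\zeta=0$ and $D(\nu)=0$.

Conversely, at a zero with nonzero partial derivatives, Lemma~\ref{lem:pf} shows that $\ker K$ is two dimensional and that a basis $\zeta$ has $[\zeta_r,\zeta_s]\ne0$ on every edge. The right side of \eqref{eq:dimer} is antisymmetric in $r,s$ and sums to zero around each vertex. By planarity it defines $S$ up to translation. The spinors of any null polyhedron with these weights form a basis of $\ker K$, which gives uniqueness.

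Finally, two nonconstant factors of $D$ would depend on complementary sets of edges. By connectivity, an edge of one set shares a vertex with an edge of the other. Some monomial of $D$ would contain both, which is impossible. So $D$ is irreducible. Each $\partial_eD$ is nonzero and omits $\nu_e$, and density follows as in \eqref{eq:dense}.
\end{proof}

\end{document}
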